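# A Direct Proof of the Validity of Permutation Tests for Infection Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the problem of deciding which of two graphs carried an infection, given a single snapshot. Khim and Loh proved that a permutation test is valid for this problem whenever the automorphism groups of the two graphs multiply to the full symmetric group. We give a one-line proof of their key theorem, with no averaging over automorphisms and no coset decomposition. The conclusion is stronger, since the null distribution of the statistic is preserved by each individual permutation. Type I error control follows in a few more lines. We also determine all pairs of graphs satisfying the group condition, and show by example that the test can be valid without it.

## 1 Introduction

The pattern left by an epidemic carries information about the network of contacts through which it moved. When many outbreaks are recorded with time stamps, the edges of the network can be estimated [4, 10]. A single snapshot says much less, and a more realistic goal is to choose between two candidate networks. Milling et al. [9] studied this testing problem. Khim and Loh [7] later proposed a permutation test for it that requires no knowledge of the transmission rates.

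Permutation tests go back to Fisher [3], and their standard justification assumes exchangeable data [6, 8]. An infection vector $\mathcal I$ is usually not exchangeable. Its null distribution is only guaranteed to be invariant under the automorphism group $\Pi_0$ of the null graph. The main theorem of [7] says that the test statistic $S$ can supply the missing symmetry. If $S$ is invariant under the automorphism group $\Pi_1$ of the alternative graph, and $\Pi_1\Pi_0=S_n$, then a uniformly random shuffle of $\mathcal I$ does not change the null distribution of $S$.

The proof in [7], which is the only one we know of, has three stages. It averages over $\Pi_0$, chooses representatives in $\Pi_1$ for the cosets of $\Pi_0$ and averages over them, and then identifies the double average with an average over $S_n$. Our point is that all three stages can be dropped if one proves a stronger statement. Fix a single permutation $\sigma$ and write $\sigma=\pi_1\pi_0$ with $\pi_i\in\Pi_i$. Then

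$$
S(\sigma\mathcal I)=S(\pi_1\pi_0\mathcal I)=S(\pi_0\mathcal I)\overset{d}{=}S(\mathcal I).
$$

This is the entire argument. The theorem and the two invariances it rests on are due to Khim and Loh, who also note the identity for fixed $\sigma$ in the special case of exchangeable data [7, Remark 1].

Other authors have weakened exchangeability by imposing invariance on the statistic instead of the data; see Hemerik and Goeman [5] and the discussion in Dobriban [2]. The theorem in [5] assumes invariance of the joint law of all the permuted statistics. That assumption can fail in the present setting (Remark 2), and we do not use it.

Our contributions are as follows: (i) we prove Theorems 1 and 2 of [7] directly, under the original hypotheses; (ii) we show that the same argument works under a weaker group condition, which gives a counterexample to a converse conjectured in [7]; and (iii) we list the pairs of graphs with $\Pi_1\Pi_0=S_n$. Part (i) is independent of the other two.

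Section 2 introduces the models and the test. Section 3 states the main results, and Section 4 examines the group condition. Section 5 closes with open questions. All proofs are in the Appendix.

## 2 Problem setup

We first fix notation, following [7], and then describe the models, the statistics, and the rejection rule.

### 2.1 Infection notation

The null graph $\mathcal G_0=(\mathcal V,\mathcal E_0)$ and the alternative graph $\mathcal G_1=(\mathcal V,\mathcal E_1)$ are simple undirected graphs on $\mathcal V=\{1,\dots,n\}$. An infection vector $J\in\{0,1,\star\}^n$ marks each vertex as uninfected, infected, or censored. We write $J^1$ and $J^\star$ for the sets of infected and censored vertices. The observation $\mathcal I$ is a random element of

$$
\mathbb I_{k,c}=\{J: |J^1|=k,\ |J^\star|=c\},
$$

where $k$ and $c$ are fixed. Probabilities under the null hypothesis are denoted by $\mathbb P_0$, and $\overset{d}{=}$ means equality in distribution under $\mathbb P_0$.

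### 2.2 Infection models

The main theorems do not depend on a particular model, but they are intended for the following two. Each assigns a weight $p(A)$ to every $A\subseteq\mathcal V$, given a graph $\mathcal G$ and a parameter $\beta\ge0$.

In the *stochastic spreading model*, vertices carry clocks $T_v\sim\mathrm{Exp}(\lambda)$ with $\lambda>0$, and edges carry clocks $T_{uv}\sim\mathrm{Exp}(\beta)$, all independent. When $\beta=0$, the edge clocks are infinite. The infection time $t_v$ is the minimum of $T_{v_0}+T_{v_0v_1}+\dots+T_{v_{m-1}v_m}$ over paths $v_0,\dots,v_m=v$ in $\mathcal G$, with $m\ge0$. Then $p(A)$ is the probability that $A$ is the set of the first $|A|$ vertices infected.

In the *conditional Ising model*, $p(A)$ is proportional to $\exp(\beta e(A))$, normalized over the sets of size $|A|$. Here $e(A)$ is the number of edges of $\mathcal G$ inside $A$.

In both models, the law of the censored observation is

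$$
\mathbb P(\mathcal I=J)\ \propto\sum_{A:\ J^1\subseteq A\subseteq J^1\cup J^\star}p(A),\qquad J\in\mathbb I_{k,c}. \tag{1}
$$

### 2.3 Permutation-invariant statistics

A permutation $\sigma\in S_n$ acts on infection vectors by $(\sigma J)_v=J_{\sigma^{-1}(v)}$, so that $(\sigma\tau)J=\sigma(\tau J)$. Let $\Pi_i=\operatorname{Aut}(\mathcal G_i)$ and $\Pi_1\Pi_0=\{\pi_1\pi_0:\pi_i\in\Pi_i\}$.

A statistic $S:\mathbb I_{k,c}\to\mathbb R$ is *$\Pi_1$-invariant* if $S(\pi_1J)=S(J)$ for all $\pi_1\in\Pi_1$ and all $J$. The basic example is the edges-within statistic $W_1(J)$, which counts the edges of $\mathcal G_1$ inside $J^1$.

### 2.4 Thresholds

Fix $\alpha\in(0,1)$. For $J\in\mathbb I_{k,c}$, define

$$
F_J(t)=\frac1{n!}\,\bigl|\{\sigma\in S_n:S(\sigma J)\ge t\}\bigr|,
\qquad
t_\alpha(J)=\max\{t\in S(\mathbb I_{k,c}):F_J(t)>\alpha\}.
$$

The maximum exists because $F_J$ equals $1$ at the smallest value of $S$. The *permutation test* [7, Algorithm 1] rejects the null hypothesis when $S(\mathcal I)>t_\alpha(\mathcal I)$.

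## 3 Main theoretical results

Throughout this section, $S$ is a $\Pi_1$-invariant statistic. The only assumption on the null distribution is

$$
\pi_0\mathcal I\overset{d}{=}\mathcal I\qquad\text{for every }\pi_0\in\Pi_0. \tag{2}
$$

Our first result contains Theorem 1 of [7], which is the case of a uniformly random permutation.

**Theorem 1.** *Suppose (2) holds and $\Pi_1\Pi_0=S_n$. Then $S(\sigma\mathcal I)\overset{d}{=}S(\mathcal I)$ for every fixed $\sigma\in S_n$. Consequently, $S(\pi\mathcal I)\overset{d}{=}S(\mathcal I)$ for any random permutation $\pi$ independent of $\mathcal I$, and in particular for $\pi\sim\mathrm{Uniform}(S_n)$.*

The guarantee for the test, Theorem 2 of [7], then follows:

**Theorem 2.** *Suppose (2) holds and $\Pi_1\Pi_0=S_n$. Then $\mathbb P_0\bigl(S(\mathcal I)>t_\alpha(\mathcal I)\bigr)\le\alpha$.*

Condition (2) is a hypothesis of both theorems, as it is in [7]. To keep the application self-contained, we also verify it. A relabeling of the clocks takes the place of the path-probability calculation in [7].

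**Lemma 1.** *If $\mathcal I$ is generated on $\mathcal G_0$ by either model of Section 2.2, then (2) holds.*

**Remark 1.** The proofs never use that $\Pi_0$ and $\Pi_1$ are groups. They apply to any set of permutations preserving the null law and any set preserving $S$, provided the product of the two sets is $S_n$. They therefore also cover the relaxed theorem in [7, Appendix B.7].

**Remark 2.** Theorem 1 concerns one permutation at a time. The joint law of $(S(\sigma\mathcal I))_{\sigma\in S_n}$ may change when $\mathcal I$ is permuted. For example, take $n=5$, $k=2$, and $c=0$, let $\mathcal G_0$ be a star and $\mathcal G_1$ a cycle, and let $S=W_1$. The vector $(S(\sigma\mathcal I))_\sigma$ determines $\mathcal I$, so invariance of its law would make $\mathcal I$ exchangeable. But under the Ising model with $\beta>0$, pairs containing the center of the star are more likely than other pairs.

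## 4 Examples and the scope of the group condition

Khim and Loh ask whether their theorem holds more generally, and whether its hypothesis can be replaced by one that is easier to check [7, Section 8]. Treating permutations one at a time helps with both questions.

### 4.1 A weaker sufficient condition

We only need to factor enough permutations to shuffle the infection vector uniformly:

**Corollary 1.** *Suppose (2) holds, $S$ is $\Pi_1$-invariant, and $\Pi_1\Pi_0$ contains a group $\Gamma$ acting transitively on $\mathbb I_{k,c}$. Then $S(\pi\mathcal I)\overset{d}{=}S(\mathcal I)$ for an independent $\pi\sim\mathrm{Uniform}(S_n)$, and the permutation test has level $\alpha$.*

**Example 1.** Identify $\mathcal V$ with $\mathbb Z/5\mathbb Z$. Let $\mathcal G_0$ be the cycle with edges $\{x,x+1\}$, and let $\mathcal G_1$ be the union of the triangles $\{0,1,4\}$ and $\{0,2,3\}$. Since $|\Pi_0|=10$ and $|\Pi_1|=8$, we have $|\Pi_1\Pi_0|\le80<5!$.

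However, $\Pi_0$ contains all translations, and $\Pi_1$ contains all maps $x\mapsto ax$ with $a\ne0$. Hence $\Pi_1\Pi_0$ contains the group $\Gamma$ of maps $x\mapsto a(x+b)$, which is transitive on ordered pairs of distinct vertices. If one of $k$, $c$, and $5-k-c$ is at least $3$, an infection vector is determined by the positions of the at most two vertices with other statuses. In that case $\Gamma$ is transitive on $\mathbb I_{k,c}$, and Corollary 1 applies. This includes every $k$ when $c=0$.

It is conjectured in [7, Appendix B.1] that if $\Pi_1\Pi_0\ne S_n$, then a uniform shuffle changes the null distribution of some $\Pi_1$-invariant statistic. For fixed $(k,c)$, Example 1 refutes this in both models and for every $\beta$.

### 4.2 Graphs satisfying the original condition

The examples in [7] pair an empty or complete graph with an arbitrary graph, or a star $K_{1,n-1}$ with a vertex-transitive graph. Up to complementation, there are no others:

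**Proposition 1.** *Let $n\ge3$. Then $\Pi_1\Pi_0=S_n$ if and only if*

1. *one of the graphs is empty or complete, or*
2. *one of the graphs is a star or the complement of a star, and the other is vertex-transitive.*

Factorizations of symmetric groups in general were studied by Wiegold and Williamson [11], but we do not need that theory. The condition forces $|\mathcal E_1\cap\sigma\mathcal E_0|$ to be the same for every $\sigma$. Bollobás and Scott [1] characterized pairs of weighted hypergraphs with this property using alternating sums over disjoint transpositions. Our proof uses the simplest case of their device.

## 5 Discussion

The validity of the test rests on two separate facts. Every permutation factors into one that preserves the null law and one that preserves the statistic. In addition, a uniform shuffle erases all information in an infection vector except the counts $k$ and $c$.

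Proposition 1 shows that the first fact holds for few pairs of graphs, while Example 1 shows that it is more than the test needs. It would be useful to describe the pairs covered by Corollary 1. We have also not settled the weaker form of the conjecture in [7] in which $k$ and $c$ may be chosen to suit the graphs.

## Appendix A: Proofs

### A.1 Proofs of the main theorems

**Proof of Theorem 1.** Write $\sigma=\pi_1\pi_0$ with $\pi_i\in\Pi_i$. The invariance of $S$, followed by (2), gives

$$
S(\sigma\mathcal I)=S(\pi_0\mathcal I)\overset{d}{=}S(\mathcal I). \tag{3}
$$

For a random $\pi$ independent of $\mathcal I$, condition on $\pi=\sigma$. ∎

**Proof of Theorem 2.** As in [7], we use that any two vectors in $\mathbb I_{k,c}$ are rearrangements of each other. For $\pi\sim\mathrm{Uniform}(S_n)$, the vector $\pi J$ is therefore uniform on $\mathbb I_{k,c}$, whatever $J$ is. Thus $F_J=F$ and $t_\alpha(J)=t_\alpha$ do not depend on $J$, and Theorem 1 gives

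$$
\mathbb P_0(S(\mathcal I)\ge t)=\mathbb P_0(S(\pi\mathcal I)\ge t)=F(t).
$$

If $S$ takes no value above $t_\alpha$, the test never rejects. Otherwise, let $s$ be its smallest such value. The rejection probability is then $F(s)$, which is at most $\alpha$ by the maximality of $t_\alpha$. ∎

### A.2 Proof of invariance

**Proof of Lemma 1.** Let $\sigma\in\Pi_0$. We first check that $p(\sigma A)=p(A)$. For the Ising model, this holds because $e(\sigma A)=e(A)$. For the spreading model, define new clocks by $T'_{\sigma(v)}=T_v$ and $T'_{\sigma(u)\sigma(v)}=T_{uv}$. They have the same joint law as the old clocks. Since $\sigma$ permutes the paths of $\mathcal G_0$, the new infection times satisfy $t'_{\sigma(v)}=t_v$, so again $p(\sigma A)=p(A)$.

The map $A\mapsto\sigma A$ now matches the terms of (1) for $J$ with equal terms for $\sigma J$. Hence $\mathbb P_0(\mathcal I=\sigma J)=\mathbb P_0(\mathcal I=J)$ for all $J$, which is (2). ∎

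### A.3 Proofs for Section 4

**Proof of Corollary 1.** Let $\gamma$ be uniform on $\Gamma$ and independent of $\mathcal I$. Equation (3) holds for every $\sigma\in\Gamma$, so $S(\gamma\mathcal I)\overset{d}{=}S(\mathcal I)$. By transitivity, $\gamma\mathcal I$ is uniform on $\mathbb I_{k,c}$, as is $\pi\mathcal I$. Therefore $S(\pi\mathcal I)\overset{d}{=}S(\mathcal I)$. This is the only consequence of Theorem 1 used in the proof of Theorem 2. ∎

**Proof of Proposition 1.** Taking inverses shows that the condition $\Pi_1\Pi_0=S_n$ is symmetric in the two graphs. It holds if either graph is empty or complete, since that graph has automorphism group $S_n$.

If $\mathcal G_0$ is a star with center $z$, or the complement of one, then $\Pi_0$ is the stabilizer of $z$. In that case, $\sigma\in\Pi_1\Pi_0$ exactly when $\sigma(z)=\pi_1(z)$ for some $\pi_1\in\Pi_1$. The condition is then equivalent to vertex-transitivity of $\mathcal G_1$.

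It remains to show that the condition forces one of the graphs to be empty, complete, a star, or the complement of a star. Let $a$ and $b$ be the adjacency matrices of $\mathcal G_0$ and $\mathcal G_1$, and put

$$
f(\sigma)=|\mathcal E_1\cap\sigma\mathcal E_0|=\sum_e a_e\,b_{\sigma e},
$$

where $e$ runs over unordered pairs of distinct vertices. Since $f(\pi_1\pi_0)=|\pi_1^{-1}\mathcal E_1\cap\pi_0\mathcal E_0|=|\mathcal E_1\cap\mathcal E_0|$, the function $f$ is constant.

For distinct vertices $u,v,x,y$, define

$$
\Delta_a(u,v,x,y)=a_{ux}-a_{vx}-a_{uy}+a_{vy},
$$

and define $\Delta_b$ in the same way. With the transpositions $\rho=(u\,v)$ and $\tau=(x\,y)$, we have

$$
0=f(\sigma)-f(\sigma\rho)-f(\sigma\tau)+f(\sigma\rho\tau)
=\Delta_a(u,v,x,y)\,\Delta_b(\sigma u,\sigma v,\sigma x,\sigma y).
$$

Indeed, a pair $e$ fixed by $\rho$ or by $\tau$ contributes zero to the alternating sum. The remaining pairs are $ux$, $vx$, $uy$, and $vy$. They contribute $a_e\,\Delta_b(\sigma u,\sigma v,\sigma x,\sigma y)$ with signs $+,-,-,+$, respectively.

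A permutation can send any quadruple of distinct vertices to any other, so $\Delta_a$ or $\Delta_b$ vanishes identically. (For $n=3$, both do so vacuously.) By symmetry, assume $\Delta_a\equiv0$. Then for each $u\ne v$, the difference $a_{ux}-a_{vx}$ does not depend on $x\notin\{u,v\}$.

If all these differences are zero, then any two pairs sharing a vertex are both edges or both non-edges, so $\mathcal G_0$ is empty or complete.

Otherwise, there are $u\ne v$ with $a_{ux}=1$ and $a_{vx}=0$ for all $x\notin\{u,v\}$. Complementing $\mathcal G_0$ preserves $\Delta_a\equiv0$ and exchanges the roles of $u$ and $v$, so we may assume $a_{uv}=1$. For distinct $x,y\notin\{u,v\}$, we obtain

$$
0=\Delta_a(u,x,v,y)=a_{uv}-a_{xv}-a_{uy}+a_{xy}=a_{xy}.
$$

Thus $\mathcal G_0$ is the star with center $u$. ∎
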